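\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}

\title{A Short Proof that Hessenberg Ideal Fibers Are Paved by Affines}
\author{Claude}
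\date{Autonomous unpublished manuscript}

\begin{abstract}
Xue proved that the Hessenberg ideal fibers of a complex reductive group without factors of type $E_7$ or $E_8$ are paved by affines. We give a short proof, by induction on Levi subgroups, that assumes no paving theorem for Springer fibers. One lemma about a highest weight line handles all classical types at once. The three exceptional orbits that need attention are handled by pencils of curves and of divisors in general position.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group with Lie algebra $\fg$, and let $B$ be a Borel subgroup. A $B$-stable subspace $I$ of the nilradical of $\fb=\operatorname{Lie}B$ is called a Hessenberg ideal. The adjoint action gives a map $\pi_I\colon G\times^B I\to\fg$, and its fiber over a nilpotent element $N$ is the Hessenberg ideal fiber
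\[
\pi_I^{-1}(N)=\{\, gB\in G/B \mid g^{-1}\cdot N\in I \,\}.
\]
Taking the whole nilradical for $I$ gives the Springer fiber of $N$. Our purpose is to give a simple proof of the following result.

\begin{theorem*}[Xue {\cite[Theorem 3.1]{Xue}}]
If no simple factor of $\fg$ has type $E_7$ or $E_8$, then every nonempty Hessenberg ideal fiber $\pi_I^{-1}(N)$ is paved by affines.
\end{theorem*}

The basic method is due to De Concini, Lusztig and Procesi \cite{DLP}. They reduced the study of Springer fibers to certain smooth projective varieties $X_U$, and obtained pavings in the classical types (see also \cite[\S11]{Jantzen}). Springer fibers of type $E_6$ were paved by Spaltenstein \cite{Spaltenstein}, and those of type $E_7$, which we do not treat, by De Concini and Maffei \cite{DM}. Fresse \cite{Fresse} proved the classical cases of the theorem, in the generality of partial flag varieties, by a lengthy induction on isotropic flags. Xue's proof quotes \cite{DLP} for the classical types and for the orbit $F_4(a_3)$. For $F_4(a_2)$ and $E_6(a_3)$ it builds orbit representatives from pseudo-Levi subalgebras, computes equations on Schubert cells, and uses the classification of minimal rational surfaces. Precup and Sommers \cite[\S3]{PS} carried out the reduction to the varieties $X_U$ for all $B$-stable subspaces of $\fg$.

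We keep the varieties $X_U$, but we quote none of these paving results. Three things make the argument short.
\begin{itemize}
\item[(1)] The induction runs over all $\mathbb{Z}$-gradings of $\fg$. A single lemma (Lemma~\ref{reduction}) then performs both the passage to $X_U$ and the passage to distinguished elements.
\item[(2)] For a distinguished element of classical type, each nonempty $X_U$ is \emph{isomorphic} to a variety of the same kind for a proper Levi subgroup (Lemma~\ref{blocks}). The reason is that the Jordan blocks have distinct sizes. The proof uses no bilinear forms or isotropic flags, and it does not separate the types.
\item[(3)] In the exceptional types $N$ may be taken to be a general vector. Each $X_U$ can then be read off from its definition, with no orbit representative. The surfaces that occur are paved by means of one equation (Lemma~\ref{surface}).
\end{itemize}
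Apart from basic facts on algebraic groups and $\fsl_2$-triples, we use the Bala--Carter classification of distinguished orbits, the Quillen--Suslin theorem, and the factorization of birational morphisms of surfaces. Several of our lemmas are known or adapt known arguments. We prove them all, and name their sources as they appear.

Section~\ref{prelim} contains the tools for the induction, and section~\ref{mainproof} proves the theorem. The three exceptional orbits are postponed to section~\ref{exceptional}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Varieties are complex and reduced, and representations are finite-dimensional. Lie algebras are denoted by the corresponding Gothic letters. A cocharacter grades every representation as $V=\bigoplus_i V(i)$, where $t\in\CC^\times$ acts on $V(i)$ by $t^i$. We write $V(\geq k)=\bigoplus_{i\geq k}V(i)$, and similarly for other inequalities. If $(N,h,f)$ is an $\fsl_2$-triple in $\fg$, the cocharacter with derivative $h$ is said to be \emph{associated} to $N$. The trivial cocharacter is associated to $N=0$.

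\subsection{Affine pavings}
\begin{definition}
A variety $X$ is \emph{paved by affines}, or just \emph{paved}, if there are closed subsets $\emptyset=X_0\subset X_1\subset\dots\subset X_n=X$ such that each \emph{cell} $X_i\setminus X_{i-1}$ is an affine space. We allow $X=\emptyset$.
\end{definition}

A variety with a finite closed filtration whose successive differences are paved is itself paved, and so is a product of paved varieties. By the Quillen--Suslin theorem \cite{Quillen}, finitely generated projective modules over $\CC[x_1,\dots,x_n]$ are free. In particular, the projectivization of a vector bundle over a paved variety is paved.

\subsection{A brief roadmap}
Let $H$ be a connected reductive group, $V$ a representation of $H$, and $v\in V$. For a Borel subgroup $B_H\subset H$ and a $B_H$-stable subspace $U\subset V$, put
\[
X_U=\{\, gB_H\in H/B_H \mid g^{-1}\cdot v\in U\,\}.
\]
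Viewed inside the variety of Borel subgroups, $X_U$ is unchanged when the pair $(B_H,U)$ is conjugated. It is translated when $v$ is replaced by another point of $H\cdot v$.

\begin{definition}
The triple $(H,V,v)$ is \emph{good} if all of its varieties $X_U$ are paved.
\end{definition}

We want to show that $(G,\fg,N)$ is good. Lemma~\ref{reduction} replaces this triple by $(L,\fg(2),N)$, where $L$ is the centralizer of a cocharacter. We then pass to a proper Levi subgroup of $G$. If a noncentral torus in $L$ fixes $N$, this is done by Lemma~\ref{reduction} again. Otherwise $N$ is distinguished, and in the classical types it is done by Lemma~\ref{blocks}.

\subsection{Prehomogeneous vector spaces}
The first lemma is from \cite[Lemma 2.2]{DLP}. The second puts the reductions of \cite[\S3]{DLP} into one statement. The last paragraph of its proof is an easy case of theorems of Bia{\l}ynicki-Birula \cite{BB} and Bass--Haboush \cite{BH}.

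\begin{lemma}\label{smooth}
Let $E$ be a representation of a connected linear algebraic group $K$, and let $v\in E$ satisfy $\mathfrak{k}\cdot v=E$. Let $K'\subset K$ be a closed subgroup and $U\subset E$ a $K'$-stable subspace. Then $\{gK'\mid g^{-1}\cdot v\in U\}$ is either empty or smooth of pure codimension $\dim E/U$ in $K/K'$.
\end{lemma}

\begin{proof}
The map $K\to E$, $g\mapsto g^{-1}\cdot v$, is a submersion at the identity, and hence everywhere. So the preimage of $U$ is smooth of the stated codimension. These properties descend along the smooth surjection $K\to K/K'$.
\end{proof}

\begin{lemma}\label{reduction}
Grade $\fh$ and $V$ by a cocharacter $\nu$ of $H$, and put $H_0=C_H(\nu)$. Suppose that $v\in V(k)$ and $\fh(\geq 0)\cdot v=V(\geq k)$. If $(H_0,V(k),v)$ is good, then so is $(H,V,v)$.
\end{lemma}

\begin{proof}
Let $P$ be the parabolic subgroup with Lie algebra $\fh(\geq0)$. It has finitely many orbits on $H/B_H$, and listing them by increasing dimension gives a closed filtration. It therefore suffices to pave $Z=X_U\cap\mathcal{O}$ for each orbit $\mathcal{O}$. By the Bruhat decomposition, we can conjugate $(B_H,U)$ so that $B_H$ contains the image of $\nu$ and $\mathcal{O}=P/(P\cap B_H)$. Then $Z$ is smooth, by Lemma~\ref{smooth} applied to $P$ and the subspace $U\cap V(\geq k)$ of $V(\geq k)$.

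The projection $P\to H_0$ induces the retraction
\[
\rho\colon \mathcal{O}\longrightarrow \mathcal{O}_0=H_0/(H_0\cap B_H),\qquad \rho(z)=\lim_{t\to0}\nu(t)z .
\]
This is a homogeneous bundle whose fiber is an orbit of the unipotent radical of $P$, so it is an affine morphism. The subvariety $Z$ is closed in $\mathcal{O}$, and it is $\nu$-stable because $\nu$ scales $v$. Hence $\rho$ restricts to an affine retraction $\rho_Z\colon Z\to Z_0=Z\cap\mathcal{O}_0$. Here $Z_0$ is the variety $X_{U\cap V(k)}$ of the triple $(H_0,V(k),v)$. It is paved by hypothesis, and it is smooth by Lemma~\ref{smooth}, since $\fh(0)\cdot v=V(k)$. The locus where $\rho_Z$ is a submersion is open and $\nu$-stable, and it contains $Z_0$. Every point of $Z$ has its limit in $Z_0$, so $\rho_Z$ is smooth.

It remains to show that $Y=\rho_Z^{-1}(C)$ is an affine space for each cell $C$ of $Z_0$. The variety $Y$ is smooth and affine, and $\nu$ contracts it onto $C$. Thus $Y$ is irreducible, and its coordinate ring $A$ is nonnegatively graded, with $A_0=\CC[C]$ and with $A_{>0}$ the ideal of $C$. The conormal module $A_{>0}/A_{>0}^2$ is projective over $A_0$, of rank $r=\dim Y-\dim C$. Its graded pieces are free by Quillen--Suslin, so it has a homogeneous basis. Homogeneous lifts of this basis generate $A$ as an $A_0$-algebra, by induction on the degree. They define a closed embedding $Y\to C\times\Aff^r$, which is an isomorphism because the dimensions agree.
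\end{proof}

\subsection{Distinguished nilpotent elements}
From now on $\lambda$ is a cocharacter of $G$, and $\fg(i)$ refers to its grading. Put $L=C_G(\lambda)$, so that $\fl=\fg(0)$, and fix a maximal torus and a Borel subgroup $T\subset B_L\subset L$. Every $B_L$-stable subspace of $\fg(2)$ is a sum of root spaces.

Suppose that $\fg$ is simple and that $\lambda$ is associated to $N$. Then $N$ is \emph{distinguished} if and only if $\dim\fg(0)=\dim\fg(2)$. We use the following standard facts about distinguished elements; see \cite{BC} or \cite[\S\S8.2, 8.4]{CM}.
\begin{itemize}
\item[(D1)] We have $\fg(i)=0$ for odd $i$.
\item[(D2)] In types $A$, $B$, $C$ and $D$, the Jordan blocks of $N$ on the natural representation have pairwise distinct sizes.
\item[(D3)] In types $G_2$, $F_4$ and $E_6$, the weighted Dynkin diagram of $N$ has at most one label $0$, except for the three orbits in Table~\ref{orbits}.
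\end{itemize}

The next lemma is also standard.

\begin{lemma}\label{dist}
Let $G$ be simple and let $N\in\fg(2)$, with $\lambda$ arbitrary. If no nontrivial cocharacter of $L$ fixes $N$, then $\lambda$ is associated to $N$, and $N$ is distinguished.
\end{lemma}

\begin{proof}
The element $N$ is nilpotent, and it is nonzero by the hypothesis. Choose an $\fsl_2$-triple $(N,h',f')$. The component $h$ of $h'$ in $\fg(0)$ satisfies $[h,N]=2N$ and $h\in[N,\fg]$. By Morozov's lemma \cite[Ch.~VIII, \S11.2]{Bourbaki}, these two conditions imply that there is a triple $(N,h,f)$. The corresponding cocharacter $\nu$ lies in $L$, and $\lambda\nu^{-1}$ is a cocharacter of $L$ that fixes $N$. Hence $\lambda=\nu$. The stabilizer of $N$ in $L$ is now the centralizer of the triple, which is reductive. It contains no nontrivial torus, so it is finite. Therefore the surjection $\operatorname{ad}N\colon\fg(0)\to\fg(2)$ is bijective.
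\end{proof}

\subsection{Distinct Jordan blocks}
The statement of the following lemma is known; see \cite[\S3.7]{DLP} and \cite[\S3]{Panyushev}. We give a direct proof.

\begin{lemma}\label{borel}
Suppose that $\fg(i)=0$ for odd $i$. For each $B_L$-stable subspace $U\subset\fg(2)$ there is a Borel subalgebra $\fb'\supset\fb_L$ of $\fg$ with $\fb'(2)=U$.
\end{lemma}

\begin{proof}
There are Borel subalgebras containing $\fb_L+U$, for instance $\fb_L+\fg(>0)$. Each of them is graded, with degree zero part $\fb_L$. Choose one, $\fb'$, for which $\dim\fb'(>0)$ is minimal. If $\alpha$ is a simple root of $\fb'$ of positive degree, then $\fg_\alpha\subset U$, since otherwise reflecting $\fb'$ in $\alpha$ would contradict minimality. So $\fb'$ is generated by $\fb'(\leq0)$ and $U$.

Let $\fa$ be the subalgebra generated by $U$, and put $\fc=\fb'(\leq0)+\fa$. We have $[U,\fb_L]\subset U$ and $[U,\fb'(\leq-2)]\subset\fb'(\leq0)$. Thus $U$ normalizes the subspace $\fc$, and hence so does $\fa$. It follows that $\fc$ is a subalgebra. Therefore $\fb'=\fc$ and $\fb'(2)=\fa(2)=U$.
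\end{proof}

We come to the main step. It is modeled on the familiar induction on the first line of a flag (compare \cite[\S11]{Jantzen} and \cite[\S8]{Fresse}). Lemma~\ref{borel} selects the line so that all the remaining conditions live in a Levi subalgebra.

\begin{lemma}\label{blocks}
Let $G$ be simple, $N$ distinguished, and $\lambda$ associated to $N$. Suppose that the Jordan blocks of $N$ on some nontrivial irreducible $\fg$-module $V$ have pairwise distinct sizes. Then each nonempty variety $X_U$ of $(L,\fg(2),N)$ is isomorphic to a variety $X_{U'}$ of a triple $(M\cap L,\fm(2),N')$, where $M\supset T$ is a proper Levi subgroup of $G$ and $[\fm(0),N']=\fm(2)$.
\end{lemma}

\begin{proof}
Replacing $N$ by an $L$-conjugate, we may assume that $N\in U$. Take $\fb'$ from Lemma~\ref{borel}, and let $\ell\subset V$ be the $\fb'$-stable line. The group $G$ acts on $\PP(V)$, and the stabilizer of $\ell$ is a proper parabolic subgroup $Q=MR$, with Levi factor $M\supset T$ and unipotent radical $R$. From $\fr\subset\fb'\subset\fq$ we get
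\begin{equation}\label{sandwich}
R\cap L\subset B_L\subset Q\cap L,\qquad \fr(2)\subset U\subset\fq(2).
\end{equation}

Grade $V$ by the derivative of $\lambda$. The line $\ell$ lies in some $V(i)$. Since $\fq(2)$ preserves $\ell$ and raises degrees, it kills $\ell$. In particular $N\ell=0$. By $\fsl_2$-theory, $\dim (V(i)\cap\ker N)$ is the number of Jordan blocks of size $i+1$. Hence
\begin{equation}\label{line}
V(i)\cap\ker N=\ell .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(a)] If $g\in L$ and $g^{-1}\cdot N\in U$, then $N$ kills $g\ell\subset V(i)$, so $g\in Q$. Thus $X_U$ lies in $(Q\cap L)/B_L$, which equals $(M\cap L)/(M\cap B_L)$ by \eqref{sandwich}.
\item[(b)] If $x\in\fg(0)$ and $[x,N]\in\fq(2)$, then $N$ kills $x\ell\subset V(i)$, so $x\in\fq$. Since $[\fg(0),N]=\fg(2)$, this gives $[\fq(0),N]=\fq(2)$.
\end{itemize}

Write $N=N'+N''$ with $N'\in\fm(2)$ and $N''\in\fr(2)$, and put $U'=U\cap\fm$. For $g\in M\cap L$ we have $g^{-1}\cdot N''\in\fr(2)\subset U$. So $g^{-1}\cdot N\in U$ if and only if $g^{-1}\cdot N'\in U'$. By (a), $X_U=X_{U'}$. Reducing (b) modulo $\fr$ gives $[\fm(0),N']=\fm(2)$.
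\end{proof}

\section{Proof of the Main Theorem}\label{mainproof}

In this section $\fg$ has no simple factor of type $E_7$ or $E_8$. Levi subalgebras inherit this property. We first prove the graded statement on which the induction runs.

\begin{proposition}\label{graded}
Let $\lambda$ be any cocharacter of $G$, and let $N\in\fg(2)$ satisfy $[\fg(0),N]=\fg(2)$. Then $(L,\fg(2),N)$ is good.
\end{proposition}

\begin{proof}
We use induction on $\dim G$, the trivial group being clear. Dividing by the center does not change the varieties $X_U$, so we may assume that $G$ is a product of simple adjoint groups. Since $U$ is a sum of root spaces, $X_U$ is the product of the corresponding varieties for the factors. So we may assume that $G$ is simple.

Suppose first that a nontrivial cocharacter $\mu$ of $L$ fixes $N$. Then $M=C_G(\mu)$ is a proper Levi subgroup containing the image of $\lambda$. The surjection $\operatorname{ad}N\colon\fg(0)\to\fg(2)$ commutes with $\mu$, so it is surjective on each $\mu$-weight space. In weight zero this says that $[\fm(0),N]=\fm(2)$, so $(M\cap L,\fm(2),N)$ is good by induction. In nonnegative weights it is the hypothesis of Lemma~\ref{reduction} for $H=L$, $V=\fg(2)$, $\nu=\mu$ and $k=0$. Hence $(L,\fg(2),N)$ is good.

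If there is no such $\mu$, then by Lemma~\ref{dist} the element $N$ is distinguished and $\lambda$ is associated to it. In the classical types we conclude by (D2), Lemma~\ref{blocks} and induction. In types $G_2$, $F_4$ and $E_6$ we use (D3). If the diagram has at most one label $0$, then $L/B_L$ is a point or $\PP^1$, and all of its closed subvarieties are paved. The other three orbits are covered by Proposition~\ref{three}.
\end{proof}

\begin{theorem}\label{main}
For every nilpotent $N\in\fg$ and every $B$-stable subspace $I\subset\fg$, the variety $\{gB\mid g^{-1}\cdot N\in I\}$ is paved by affines. In particular, this holds for all Hessenberg ideal fibers.
\end{theorem}

\begin{proof}
Let $\lambda$ be associated to $N$. By $\fsl_2$-theory, $[\fg(i),N]=\fg(i+2)$ for all $i\geq0$. So $(L,\fg(2),N)$ is good by Proposition~\ref{graded}, and $(G,\fg,N)$ is good by Lemma~\ref{reduction} with $\nu=\lambda$ and $k=2$.
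\end{proof}

\section{Type \texorpdfstring{$F_4$}{F4} and \texorpdfstring{$E_6$}{E6}}\label{exceptional}

One statement is left to prove. Its proof does not use section~\ref{mainproof}.

\begin{proposition}\label{three}
If $N$ lies in $F_4(a_2)$, $F_4(a_3)$ or $E_6(a_3)$, and $\lambda$ is associated to $N$, then $(L,\fg(2),N)$ is good.
\end{proposition}

\subsection{Setup}
Xue \cite[\S6.1]{Xue} shows that all smooth projective rational surfaces are paved. We need only a special case, which can be seen directly.

\begin{lemma}\label{surface}
Let $S$ be smooth and projective of pure dimension $2$, and let $Y$ be $\PP^2$ or $\PP^1\times\PP^1$. Suppose that there is a morphism $S\to Y$ whose fibers are single points, except for finitely many that are irreducible curves. Then $S$ is paved.
\end{lemma}

\begin{proof}
Every component of $S$ dominates $Y$, so $S$ is irreducible and the morphism is birational. A birational morphism of smooth projective surfaces is a composite of point blowups \cite[Ch.~V, \S5]{Hartshorne}. As the fibers are irreducible, $S$ is the blowup of $Y$ at $n$ distinct points.

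Choose a line in $\PP^2$, or two crossing rulings in $\PP^1\times\PP^1$, missing these points. This closed curve is paved, and its complement is $\Aff^2$. After a linear change of coordinates, the points have distinct first coordinates $a_1,\dots,a_n$. After an automorphism $(s,t)\mapsto(s,t-\varphi(s))$, with $\varphi$ an interpolating polynomial, they are the points $(a_i,0)$. The blowup of $\Aff^2$ is then
\[
\Big\{\,(s,t,[u:w])\in\Aff^2\times\PP^1 \ \Big|\ tw=u\prod_i(s-a_i)\,\Big\}.
\]
The closed subset $w=0$ consists of $n$ disjoint affine lines. Its complement is an affine plane, with coordinates $s$ and $u/w$.
\end{proof}

Table~\ref{orbits} describes $\fg(2)$ as a sum of spaces of multihomogeneous forms on $\CC^2\times\CC^2$, $\CC^2\times\CC^3$ or $\CC^2\times\CC^2\times\CC^2$. To check it, note that each simple root $\beta$ with label $2$ is a lowest weight of $\fg(2)$. The summand it generates is determined by the Cartan integers $\langle\beta,\alpha^\vee\rangle$, where $\alpha$ runs over the simple roots with label $0$. The dimensions of these summands add up to $\dim\fg(0)=\dim\fg(2)$, so there are no others.

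\begin{table}[ht]
\caption{The three remaining orbits}\label{orbits}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
orbit & weighted diagram & $[\fl,\fl]$ & degrees of the forms & $\dim\fg(2)$\\ \hline
$F_4(a_2)$ & $0\ 2\Rightarrow0\ 2$ & $\fsl_2\times\fsl_2$ & $(1,2),\ (0,1)$ & $6+2$\\ \hline
$F_4(a_3)$ & $0\ 2\Rightarrow0\ 0$ & $\fsl_2\times\fsl_3$ & $(1,2)$ & $12$\\ \hline
$E_6(a_3)$ & $\begin{smallmatrix}2&0&2&0&2\\ &&0&&\end{smallmatrix}$ & $\fsl_2\times\fsl_2\times\fsl_2$ & $(1,1,1),\ (1,0,0),\ (0,1,0)$ & $8+2+2$\\ \hline
\end{tabular}
\end{table}

The orbit $L\cdot N$ is open in $\fg(2)$, and all its points give isomorphic varieties $X_U$. So we may assume that $N$ is a \emph{general} tuple of forms.

A point of $L/B_L$ consists of a complete flag in each of the spaces $\CC^2$ or $\CC^3$. Represent these flags by ordered bases $(x_i)$, $(y_j)$ and, for $E_6$, $(z_k)$. Write $x,y,z$ for the projective points $[x_1],[y_1],[z_1]$. The coefficients of a form $f$ in these bases are the values of its polarization on basis vectors. Thus $f_{ijk}=f_{ikj}=f(x_i;y_j,y_k)$ in degree $(1,2)$, and $f_{ijk}=f(x_i,y_j,z_k)$ in degree $(1,1,1)$.

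In the standard bases, the root spaces in each summand are spanned by the monomials. Hence $X_U$ is defined by the vanishing of a set of $c=\dim\fg(2)/U$ coefficients of $N$. Since $U$ is $B_L$-stable, \emph{this set is closed under lowering an index}. If $c=0$, then $X_U=L/B_L$ is paved by Schubert cells. If $c\geq\dim L/B_L$, then $X_U$ is finite by Lemma~\ref{smooth}. We list the other cases, in which $X_U$ is smooth of pure codimension $c$ or empty, by the same lemma.

\subsection{The case of \texorpdfstring{$F_4$}{F4}}
For $F_4(a_2)$ we have $N=(f,b)$ and $L/B_L=\PP^1\times\PP^1$, so only $c=1$ needs attention. The equation is $b(y)=0$ or $f(x,y)=0$. The first defines a ruling. The second is linear in $x$ and, for general $f$, defines the graph of a morphism $y\mapsto x$. In both cases $X_U\cong\PP^1$.

The varieties for $F_4(a_3)$ were described in \cite[\S4.2]{DLP}; we derive the list again. Here $N=f$ is a general pencil of plane conics $C_x$, $x\in\PP^1$. The pencil has four base points, at which all its members are smooth. It has three singular members, each a pair of distinct lines. A point of the fourfold $L/B_L$ is a triple $(x,y,\Lambda)$, where $\Lambda\subset\PP^2$ is a line through $y$. Table~\ref{conics} lists all sets of one, two or three coefficients that are closed under lowering an index.

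\begin{table}[ht]
\caption{The varieties $X_U$ for $F_4(a_3)$}\label{conics}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
vanishing coefficients & condition on $(x,y,\Lambda)$ & $X_U$\\ \hline
$f_{111}$ & $y\in C_x$ & a $\PP^1$-bundle over $S_1$\\ \hline
$f_{111},f_{112}$ & $y\in C_x$ and $\Lambda\subset T_yC_x$ & $S_2$\\ \hline
$f_{111},f_{211}$ & $y$ is a base point & four copies of $\PP^1\times\PP^1$\\ \hline
$f_{111},f_{112},f_{113}$ & $y$ is a singular point of $C_x$ & three copies of $\PP^1$\\ \hline
$f_{111},f_{112},f_{122}$ & $\Lambda\subset C_x$ & six copies of $\PP^1$\\ \hline
$f_{111},f_{112},f_{211}$ & $y$ is a base point and $\Lambda=T_yC_x$ & four copies of $\PP^1$\\ \hline
\end{tabular}
\end{table}

In the table, $T_yC_x$ is the projective tangent space, which is all of $\PP^2$ at a singular point. The copies in each of the last four rows are disjoint, so those varieties are paved. In the first row, $S_1=\{(x,y)\mid y\in C_x\}$, and $X_U$ is the projectivization of the rank two bundle on $S_1$ with fibers $\CC^3/\CC y_1$. In particular $S_1$ is smooth.

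Project $S_1$ and $S_2$ to $\PP^2$ by taking the point $y$. A point that is not a base point lies on exactly one $C_x$. So the fibers of $S_1$ are single points, except for a $\PP^1$ over each base point. The fibers of $S_2$ are single points, except for a $\PP^1$ over each base point (where $x$ varies) and over each of the three singular points (where $\Lambda$ varies). By Lemma~\ref{surface} both surfaces are paved, and hence so is the $\PP^1$-bundle over $S_1$.

\subsection{The case of \texorpdfstring{$E_6$}{E6}}
Here $L/B_L=(\PP^1)^3$ and $N=(f,a,b)$, where $f(x,y,z)$ is trilinear and $a(x)$, $b(y)$ are linear. Since $f$ is general, the linear form $f(x,y,\cdot)$ is zero for exactly two points $(x,y)$, the intersection of two general curves of bidegree $(1,1)$. The same holds with the variables permuted.

Let $c=1$. The equation $a(x)=0$ or $b(y)=0$ defines a copy of $\PP^1\times\PP^1$. The equation $f(x,y,z)=0$ defines a surface. The fibers of its projection to $(x,y)$ are single points, except for two copies of $\PP^1$, so Lemma~\ref{surface} applies.

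Let $c=2$. There are three possibilities.
\begin{itemize}
\item[(1)] Both coefficients of $a$, or both coefficients of $b$, vanish. Then $X_U$ is empty.
\item[(2)] Two coefficients of $f$ vanish. Up to permuting the variables, this says that $f(x,y,\cdot)=0$. Then $X_U$ consists of two disjoint copies of $\PP^1$.
\item[(3)] Two of $a(x)$, $b(y)$, $f(x,y,z)$ vanish. One of these equations fixes $x$ or $y$. In the remaining $\PP^1\times\PP^1$, the other defines a ruling or a smooth curve of bidegree $(1,1)$. Then $X_U\cong\PP^1$.
\end{itemize}
This proves Proposition~\ref{three}, and completes the proof of Theorem~\ref{main}. \qed

\end{document}
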